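\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmA}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathtt{X}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Gl}{\operatorname{GL}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\nfat}{\mathbf{n}}
\newcommand{\qfat}{\mathbf{q}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\Hc}{\mathcal{H}}
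\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Wc}{\mathcal{W}}

\title[Optimal linear Poisson pencils on MQV]{Optimal Linear Poisson Pencils \\ On Multiplicative Quiver Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fairon placed Van den Bergh's quasi-Poisson structure in a Hamiltonian pencil of order $\binom{\ell}{2}$, where $\ell$ is the number of arrows of the quiver. We enlarge this pencil to one of order $\binom{\kappa}{2}$, where $\kappa\geq\ell$ is an explicit piecewise quadratic function of the dimension vector. On any multiplicative quiver variety with stable locus of dimension $2m>0$, it induces a Poisson pencil of order exactly $\binom m2+1$. For $\kappa\geq4$, respectively $m\geq 4$, these orders are the largest possible among pencils whose $2$-forms depend linearly on the parameters. The main step is to prove that the stable locus of every multiplicative or additive quiver variety carries a completely integrable system, all of whose fibres are Lagrangian. We also compute the order of Fairon's pencil after reduction for dimension vectors in the fundamental region, which covers the spin Ruijsenaars-Schneider phase space.
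\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Geometric perspective}

Let $Q$ be a quiver with vertex set $I$ and double $\Qb$, and let $\nfat\in\Z_{\geq1}^I$. The representations $(\X_a)_{a\in\Qb}$ of dimension $\nfat$ for which all $\Id+\X_a\X_{a^*}$ are invertible form a smooth affine variety $M$, acted on by $G=\prod_s\Gl_{n_s}(\CC)$. Crawley-Boevey and Shaw \cite{CBS} introduced an equivariant map $\Phi:M\to G$. The quotients of its fibres over central elements are the \emph{multiplicative quiver varieties}. By work of Van den Bergh \cite{VdB1,VdB2} and Yamakawa \cite{Ya}, $\Phi$ is the moment map of a quasi-Poisson bivector $P$ and of a corresponding $2$-form $\omega$. The stable loci of the quotients are therefore symplectic.

Fairon \cite{F} showed that $P$ is not the only such bivector. Using the torus that rescales the arrows, he built a Hamiltonian quasi-Poisson pencil centered at $P$ of order $\binom{|Q|}{2}$ \cite[Thm.~1]{F}. Its members $P+\psi$ are non-degenerate, and their $2$-forms are $\omega+\varpi$ with $\varpi$ linear in $\psi$. We call a pencil with these two properties \emph{linear}. The order of Fairon's pencil does not grow with $\nfat$. Its order after reduction is left open in \cite[\S3.2]{F}, where it is also shown that only the multiples of $P$ survive on the affine varieties of star-shaped quivers. We know of no larger pencil for general quivers in the later literature.

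We determine how large a linear pencil can be, both before and after reduction. Put
\[
d_s=\sum_{a\in\Qb,\ t(a)=s}n_{h(a)},\qquad e_s=\max(0,n_s-d_s),
\]
\begin{equation}\label{Eq:kappa}
\kappa=\sum_{a\in Q}n_{t(a)}n_{h(a)}-\sum_{s\in I}\left[\binom{n_s}{2}-\binom{e_s}{2}\right],\qquad
m=1+\sum_{a\in Q}n_{t(a)}n_{h(a)}-\sum_{s\in I}n_s^2 .
\end{equation}
Throughout, $Y$ is a connected component of the stable locus of a multiplicative quiver variety, with arbitrary parameter and stability. It has dimension $2m$. We regard it as a quasi-Poisson variety for the trivial group, and we write $P$ for its reduced bivector too.

\begin{thmA}\label{Thm:1}
Let $(N,k)$ be either $(M,\kappa)$ or $(Y,m)$, and assume $k\geq1$.
\begin{enumerate}
\item $N$ carries an explicit linear Hamiltonian pencil $\Vc$ centered at $P$, of order $\binom k2$, which contains Fairon's pencil. The pencil on $Y$ is the reduction of the one on $M$, and the Poisson pencil $\CC P+\Vc$ on $Y$ has order $\binom m2+1$.
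\item Every linear Hamiltonian pencil centered at $P$ has order at most $\max\{\binom k2,2k-2\}$. Hence the order of $\Vc$ is optimal when $k\geq4$.
\item If $k\geq3$, every Hamiltonian pencil $\Vc'\supset\Vc$ centered at $P$, linear or not, satisfies $\Vc'_x\subset\CC P_x+\Vc_x$ at a general point $x$.
\item Every Hamiltonian pencil centered at $P$ whose members $P+\psi$ are all non-degenerate has order at most $k(k-1)$.
\end{enumerate}
\end{thmA}

One has $\kappa\geq|Q|$, with equality for $\nfat=(1,\ldots,1)$. For $g\geq1$ loops at a vertex of dimension $n$, we get $\kappa=gn^2-\binom n2$ in place of $g$. The theorem is proved for the deformed moment maps of \cite[\S3.3.1]{F} as well, so it includes the character varieties of closed surfaces.

In that generality, linearity cannot be dropped from (2), and the bound in (4) is attained (Remark~\ref{Rem:sharp}). For a given quiver, we do not determine the largest order of a non-linear pencil with non-degenerate members. Parts (1) and (4) give it only up to a factor of $2$.

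\subsection*{Integrable systems perspective}

It is classical that closed $2$-forms in the action variables of an integrable system can be added to its symplectic form; see \cite{Bog,FR}. Fairon's pencil has this type, with the action variables $\log\det(\Id+\X_a\X_{a^*})$. The difficulty is to find enough commuting regular functions for an arbitrary quiver, and to show that enough of them stay independent on every reduced space.

The component of $\Phi$ at a vertex is an ordered product of matrices $u_a=(\Id+\X_a\X_{a^*})^{\pm1}$. Let $\Psi_a$ be the product of the factors preceding $u_a$. Let $\Hc\subset\CC[M]^G$ be generated by the functions $(\det u_a)^{-1}$ and the coefficients of
\begin{equation}\label{Eq:chi}
\chi_a(z,w)=\det\big(w-\Psi_a(u_a-z)\big),\qquad a\in\Qb .
\end{equation}

\begin{thmA}\label{Thm:2}
The algebra $\Hc$ is Poisson commutative, of transcendence degree $\kappa$. On $Y$ it induces exactly $m$ independent functions, and every irreducible component of every common level set of $\Hc$ in $Y$ is Lagrangian.
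\end{thmA}

The additive analogue is Theorem~\ref{Thm:add}. Integrable systems were known for special quivers, notably framed cyclic ones \cite{ChS,CF1,CF2,F2} and certain comet-shaped ones \cite{RS}. See also \cite{Sil}, where trees are discussed. The expectation that all Nakajima varieties are integrable is recorded in \cite[\S5]{RS}. We prove it in the sense of Liouville, and do not study whether the fibres compactify to abelian varieties.

Several ideas behind Theorem~\ref{Thm:2} come from elsewhere. Partial products of moment maps underlie Goldman's flows \cite{Go} and the bending systems \cite{FM}. Additional Hamiltonians on pairs of pants are considered in \cite{CGT}. Plane spectral curves with prescribed intersection with a triangle appear in \cite{GK,GI}, and residues of $2$-forms in a spectral parameter appear in \cite{KP}. Bounding the dimension of special fibres through isotropy follows Laumon and Ginzburg \cite{La,Gi}. The key point here is Proposition~\ref{Pr:pants}. It needs no assumption on the spectral curve, which may be reducible or non-reduced, and so it applies on every reduced space.

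\medskip
\noindent\textbf{Layout.} Section~\ref{S:Rem} collects the known results that we use. Theorem~\ref{Thm:2} is proved in Section~\ref{S:Ham}. Section~\ref{S:Pencil} contains the proof of Theorem~\ref{Thm:1} and the additive variant. In Section~\ref{S:RS} we compute the reduced order of Fairon's own pencil in the fundamental region, and we confirm the value that he expected for the spin Ruijsenaars-Schneider (RS) phase space.

\section{Van den Bergh's structure on multiplicative quiver varieties}\label{S:Rem}

\subsection{Notation}
We work over $\CC$ with the conventions of \cite[\S2]{F}. The maps $P^\sharp$ and $\omega^\flat$ are contractions in the first slot. For matrix-valued $1$-forms, $\langle\alpha,\beta\rangle=\tr(\alpha\wedge\beta)$ is the $2$-form with values $\tr(\alpha(v_1)\beta(v_2)-\alpha(v_2)\beta(v_1))$. This pairing is skew-symmetric and invariant under conjugation. The gradient of a function of a matrix $A$ is defined by $\dd f=\tr(\nabla f\,\dd A)$.

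\subsection{Quasi-Poisson and quasi-Hamiltonian geometry}
Let a product $G$ of general linear groups act on a smooth variety $N$, and let $\Phi:N\to G$ be equivariant. The vector field $\xi_N$ generates the action of $\exp(-t\xi)$, so that $\xi_N(\Phi)=[\Phi,\xi]$. An invariant bivector $P$ is \emph{Hamiltonian quasi-Poisson} if $[P,P]=\phi_N$, where $\phi\in\wedge^3\g$ is the Cartan trivector, and
\begin{equation}\label{Eq:momP}
P^\sharp(\dd f(\Phi))=\tfrac12(\Phi\,\nabla f+\nabla f\,\Phi)_N
\end{equation}
for all functions $f$ on $G$. It is \emph{non-degenerate} if $\operatorname{im}P_x^\sharp+\g\cdot x=T_xN$ for all $x$. Non-degeneracy is equivalent to the existence of an invariant $2$-form $\omega$ such that
\begin{gather}
\dd\omega=\tfrac16\tr(\dd\Phi\,\Phi^{-1})^{\wedge3},\qquad
\omega^\flat(\xi_N)=\tfrac12\tr\xi(\Phi^{-1}\dd\Phi+\dd\Phi\,\Phi^{-1}),\label{Eq:momO}\\
P^\sharp\omega^\flat=\Id-\tfrac14\sum_i(E_i)_N\otimes\tr E^i(\Phi^{-1}\dd\Phi-\dd\Phi\,\Phi^{-1}),\label{Eq:corr}
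\end{gather}
where $(E_i)$ and $(E^i)$ are dual bases of $\g$. This form is unique, and it is the corresponding quasi-Hamiltonian form; see \cite{AKSM,VdB2} and \cite[Prop.~2.4, Lem.~2.5]{F}.

\emph{Fusion} replaces two equal factors of $G$, with moment maps $A$ and $B$, by their diagonal, with moment map $AB$. It subtracts $\frac12\sum_i(E_i,0)_N\wedge(0,E^i)_N$ from $P$, and $\frac12\langle A^{-1}\dd A,\dd B\,B^{-1}\rangle$ from $\omega$ \cite{AKSM}, \cite[Prop.~2.6]{F}.

For a $\g$-invariant function $F$, possibly only locally defined, put $v_F=P^\sharp(\dd F)$. This vector field is invariant, and
\begin{equation}\label{Eq:vF}
\dd\Phi(v_F)=0,\qquad \omega^\flat(v_F)=\dd F,\qquad [v_F,P]=0.
\end{equation}
These identities follow respectively from \eqref{Eq:momP}, from the transpose of \eqref{Eq:corr}, and from $[\phi_N,F]=0$.

\subsection{Multiplicative quiver variety}
Let $\epsilon=1$ on $Q$ and $\epsilon=-1$ on $\Qb\setminus Q$, and order $\Qb$ totally. Fix scalars $\gamma_a=\gamma_{a^*}$, with $n_{t(a)}=n_{h(a)}$ whenever $\gamma_a=0$. The introduction concerns $\gamma_a=1$. Let $M$ be the variety of families of $n_{t(a)}\times n_{h(a)}$ matrices $\X_a$ such that all $\gamma_a+\X_a\X_{a^*}$ are invertible. Define
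\[
u_a=(\gamma_a+\X_a\X_{a^*})^{\epsilon(a)},\qquad
\Psi_a=\prod_{b<a,\ t(b)=t(a)}u_b,\qquad \Phi_s=\prod_{t(b)=s}u_b,
\]
with factors in increasing order. The $a$-th factor of $\widetilde G=\prod_{a\in\Qb}\Gl_{n_{t(a)}}$ acts by $(\X_a,\X_{a^*})\mapsto(g\X_a,\X_{a^*}g^{-1})$.

\begin{theorem}[{\cite{VdB1,VdB2,Ya}; see \cite[\S2.3, \S3.3.1]{F}}]
The $\widetilde G$-variety $M$ has a non-degenerate Hamiltonian quasi-Poisson structure with moment map $(u_a)_a$ and corresponding form $\widetilde\omega$. Fusing in order the factors with the same tail gives Van den Bergh's structure $(P,\omega,\Phi)$ for $G$, so that
\begin{equation}\label{Eq:omega}
\omega=\widetilde\omega-\tfrac12\sum_{a\in\Qb}\langle\Psi_a^{-1}\dd\Psi_a,\dd u_a\,u_a^{-1}\rangle .
\end{equation}
For central $\qfat\in G$ and a stability parameter $\theta$, the quotient $\Mc^s$ of the $\theta$-stable locus of $\Phi^{-1}(\qfat)$ is empty or smooth of pure dimension $2m$. The form $\omega$ induces a symplectic form on $\Mc^s$, whose inverse is induced by $P$.
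\end{theorem}

Take $\X_a=0$ when $\gamma_a\neq0$, and $\X_a=\Id$ otherwise. At this point $\Phi$ is central, so $P^\sharp\omega^\flat=\Id$ by \eqref{Eq:corr}. As $M$ is irreducible, $\omega^\flat$ is invertible at a general point.

\section{The integrable system}\label{S:Ham}

The polynomial $\chi_a(0,w)$ is the characteristic polynomial of $\Psi_au_a$, and $\chi_a(z,0)=\det\Psi_a\det(z-u_a)$. Hence $\Hc$ contains the coefficients of the characteristic polynomials of all $u_a$, $\Psi_a$ and $\Phi_s$. We write $\mathbf h$ for the map from $M$ to an affine space given by the generators of $\Hc$.

\subsection{Commutativity}

\begin{proposition}\label{Pr:comm}
The elements of $\Hc$ commute for the bracket defined by $P$.
\end{proposition}
\begin{proof}
Let $F$ and $F'$ be conjugation-invariant functions of $(\Psi_a,u_a)$ and $(\Psi_b,u_b)$ respectively, with $b\leq a$. Fuse only the factors of $\widetilde G$ that precede $a$ and have tail $t(a)$. This gives a bivector $P'$ whose moment map has components $A=\Psi_a$ and $B=u_a$, for two factors $G_1$ and $G_2$. (If no factor precedes $a$, let $G_1$ act trivially.)

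Both $F$ and $F'$ are invariant under the diagonal of $G_1\times G_2$, so the term fusing $G_1$ with $G_2$ vanishes on $(\dd F,\dd F')$. All remaining fusion terms annihilate $\dd F$. Thus $\{F,F'\}=P'(\dd F,\dd F')$. By \eqref{Eq:momP}, $P'^\sharp(\dd F)$ is tangent to the $G_1\times G_2$-orbits. If $b\neq a$, then $F'$ is $G_1\times G_2$-invariant, and the bracket is zero.

If $b=a$, then \eqref{Eq:momP} gives
\[
2\{F,F'\}=\tr\big(A^2[\nabla_AF,\nabla_AF']\big)+\tr\big(B^2[\nabla_BF,\nabla_BF']\big).
\]
It suffices to treat $F=\frac1i\tr L^i$ and $F'=\frac1j\tr L'^j$, where $L=A(B-z)$, $L'=A(B-z')$ and $z\neq z'$. We have $\nabla_AF=A^{-1}L^i$, so the first term is
\[
c=\tr(AL^iA^{-1}L'^j)-\tr(AL'^jA^{-1}L^i).
\]
The matrix $D=\nabla_BF=L^{i-1}A$ satisfies $D(B-z)=L^i$ and $(B-z)D=A^{-1}L^iA$, and similarly for $D'=\nabla_BF'$. Therefore $\tr((B-z)(B-z')[D,D'])=-c$, and
\[
2\{F,F'\}=(z+z')\tr([B,D]D')=(z+z')\tr(L^i[A,L'^{j-1}]).
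\]
This vanishes because $A=(L-L')/(z'-z)$.
\end{proof}

\subsection{Isospectral families}
Let $\KK\supset\CC$ be a field with two $\CC$-linear derivations $\partial_1,\partial_2$, and put $\dd=(\partial_1,\partial_2)$. A matrix-valued $1$-form now means a pair of matrices, and $\langle\alpha,\beta\rangle=\tr(\alpha_1\beta_2-\alpha_2\beta_1)$. \emph{Constant} means killed by $\dd$.

Call $L\in\Gl_n(\KK)$ \emph{isospectral} if its characteristic polynomial has constant coefficients. Its invariant factors then have constant coefficients too. Hence $L$ is conjugate to a constant matrix, and $\dd L=[\xi,L]$ for some $\xi$. Set
\[
\sigma(L)=\tfrac12\langle\xi,L\xi L^{-1}\rangle .
\]
Adding to $\xi$ a form that commutes with $L$ does not change this value. So $\sigma(L)$ is well defined, and it is unchanged by extension of the field or by multiplication of $L$ by a nonzero constant. The next lemma is a multiplicative form of the isotropy of orbital varieties.

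\begin{lemma}\label{Lem:tri}
Let $T\in\Gl_n(\KK)$ be upper triangular with constant diagonal. For $g\in\Gl_n(\KK)$ and $\beta=g^{-1}\dd g$,
\begin{equation}\label{Eq:tri}
2\sigma(gTg^{-1})=\langle\beta,\ T\beta T^{-1}-\dd T\,T^{-1}-T^{-1}\dd T\rangle .
\end{equation}
\end{lemma}
\begin{proof}
We first show $\sigma(T)=0$. The first basis vector $e$ is an eigenvector of $T$, and any eigenvector is the first member of some Jordan basis. So $T=pJp^{-1}$ with $J$ constant and $pe=e$. Then $\nu=\dd p\,p^{-1}$ kills $e$, and $\dd T=[\nu,T]$. Computing the trace by blocks gives $\sigma(T)=\sigma(\bar T)$, where $\bar T$ is induced on $\KK^n/\KK e$. Induction on $n$ gives $\sigma(T)=0$.

For $gTg^{-1}$ we may take $\xi=g(\beta+\nu)g^{-1}$. Hence
\[
2\sigma(gTg^{-1})=\langle\beta,T\beta T^{-1}\rangle+\langle\beta,T\nu T^{-1}-T^{-1}\nu T\rangle+2\sigma(T).
\]
Finally, $T\nu T^{-1}-T^{-1}\nu T=-\dd T\,T^{-1}-T^{-1}\dd T$.
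\end{proof}

From now on $\KK$ is algebraically closed, and we extend $\dd$ to $\KK(t)$ by $\dd t=0$. The next lemma says that $\sigma$ is insensitive to jumps of the Jordan type.

\begin{lemma}\label{Lem:spec}
Let $L(t)$ be a matrix over $\KK[t]$ with $\det(w-L(t))\in\CC[t,w]$. Let $t_0\in\KK$ satisfy $\det L(t_0)\neq0$. Then $\sigma(L(t))\in\KK(t)$ has no pole at $t_0$. If $t_0\in\CC$, its value at $t_0$ is $\sigma(L(t_0))$.
\end{lemma}
\begin{proof}
Let $R$ be the integral closure of $\CC[t]$ in a splitting field over $\CC(t)$ of the characteristic polynomial. It contains the eigenvalues of $L(t)$. The ring $\KK\otimes_\CC R$ is the coordinate ring of a smooth irreducible curve over $\KK$, and $\dd$ extends to it by $\dd R=0$. Its localization $\Oc$ at a point $p$ above $t_0$ is a discrete valuation ring stable under $\dd$.

Choose a complete $L$-stable flag over the fraction field of $\Oc$. Its intersection with $\Oc^n$ is a flag of direct summands. Hence $L=gTg^{-1}$ with $g,T\in\Gl_n(\Oc)$, where $T$ is upper triangular with diagonal in $R$. By \eqref{Eq:tri}, $\sigma(L(t))\in\Oc$.

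If $t_0\in\CC$, then $p$ is defined over $\CC$, so evaluation at $p$ commutes with $\dd$. It sends the right-hand side of \eqref{Eq:tri} to the same expression for $L(t_0)=g(p)T(p)g(p)^{-1}$.
\end{proof}

When $A$, $B$ and $AB$ are isospectral, put
\[
\Delta(A,B)=\sigma(A)+\sigma(B)-\sigma(AB)-\tfrac12\langle A^{-1}\dd A,\dd B\,B^{-1}\rangle .
\]

\begin{proposition}\label{Pr:pants}
Let $A,B\in\Gl_n(\KK)$, and assume that $\chi(z,w)=\det(w-A(B-z))$ lies in $\CC[z,w]$. Then $\Delta(A,B)=0$.
\end{proposition}
\begin{proof}
The top-degree part of $\chi$ is $\det(w+zA)$, and $\chi(z,0)=\det A\det(z-B)$. So $A$, $B$ and $AB$ are isospectral. Put $K=B-z$ and $L=AK$, and choose $\xi$ over $\KK(z)$ with $\dd L=[\xi,L]$.

\emph{Step 1. Assume that no eigenvalue of $B$ is a pole of $\xi$.} Consider $f(z)=\Delta(A,B-z)\in\KK(z)$. By Lemma~\ref{Lem:spec}, $f$ has no pole in $\KK$ away from the eigenvalues of $B$, and $f(0)=\Delta(A,B)$. Since $f(1/t)=\Delta(A,1-tB)$, the same lemma shows that $f$ is regular at infinity, with value $\Delta(A,1)=0$.

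To treat the eigenvalues of $B$, write $\dd B=[\eta,B]$, $\alpha=A^{-1}\dd A$ and $\zeta=A(\alpha+\eta)A^{-1}$. These three forms do not depend on $z$. From $\dd K\,K^{-1}=\eta-K\eta K^{-1}$ we get
\[
2f=2\sigma(A)-\langle\alpha,\eta\rangle+\langle\zeta,L\eta L^{-1}\rangle-\langle\xi,L\xi L^{-1}\rangle .
\]
Now $\zeta L-L\eta=\dd L=\xi L-L\xi$, that is, $L(\xi-\eta)L^{-1}=\xi-\zeta$. Therefore
\[
\langle\zeta,L\eta L^{-1}\rangle-\langle\xi,L\xi L^{-1}\rangle
=-\langle\xi-\zeta,L\xi L^{-1}\rangle-\langle\zeta,\xi\rangle
=\langle\eta-\zeta,\xi\rangle .
\]
So $f$ is regular wherever $\xi$ is. It follows that $f$ has no pole at all, and it vanishes at infinity. Hence $f=0$ and $\Delta(A,B)=0$.

\emph{Step 2. General case.} For $c\in\CC$, put $B_c=B-cA^{-1}$. Then $A(B_c-z)=L-c$, so the same $\xi$ serves for the pair $(A,B_c)$. The characteristic polynomial of $B_c$ is $\chi(z,c)/\det A$. The form $\xi$ has finitely many poles, and $\chi$ is monic in $w$. So for all but finitely many $c$, the matrix $B_c$ is invertible and none of its eigenvalues is a pole of $\xi$. Step 1 gives $\Delta(A,B_c)=0$ for these $c$.

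Apply Lemma~\ref{Lem:spec} to $B-tA^{-1}$ and $AB-t$. It shows that $\Delta(A,B-tA^{-1})\in\KK(t)$ takes the value $\Delta(A,B_c)$ at every $c\in\CC$ with $B_c$ invertible. This rational function has infinitely many zeros, so it also vanishes at $c=0$.
\end{proof}

\subsection{The fibres}

\begin{proposition}\label{Pr:iso}
Let $Z\subset M$ be a smooth irreducible locally closed subvariety on which $\mathbf h$ and $\Phi$ are constant. Then $\omega|_Z=0$.
\end{proposition}
\begin{proof}
Let $\partial_1,\partial_2$ be rational vector fields on $Z$, extended to the algebraic closure $\KK$ of $\CC(Z)$.

The pairs $(\X_a,\X_{a^*})$ for which $\X_a\X_{a^*}$ has a given characteristic polynomial form finitely many orbits of $\Gl_{n_{t(a)}}\times\Gl_{n_{h(a)}}$. Indeed, by Fitting's lemma such a pair is the direct sum of a pair of isomorphisms and a nilpotent representation of the oriented $2$-cycle. The first is classified by the Jordan form of its product. The second is a sum of strings, of which there are two in each length.

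So a dense open subset of $Z$ lies in one $\widetilde G$-orbit. There $\partial_i=(\xi_i)_M$ for some $\xi_i=(\xi_{i,a})_a$, and $\partial_iu_a=[u_a,\xi_{i,a}]$. By \eqref{Eq:momO},
\[
\widetilde\omega(\partial_1,\partial_2)=\tfrac12\sum_a\tr\big(\xi_{1,a}u_a\xi_{2,a}u_a^{-1}-\xi_{2,a}u_a\xi_{1,a}u_a^{-1}\big)=\sum_a\sigma(u_a).
\]
Proposition~\ref{Pr:pants} applies to each pair $(\Psi_a,u_a)$. With \eqref{Eq:omega} it gives
\[
\omega(\partial_1,\partial_2)=\sum_{a\in\Qb}\big(\sigma(\Psi_au_a)-\sigma(\Psi_a)\big)=\sum_{s\in I}\sigma(\Phi_s)=0. \qedhere
\]
\end{proof}

\begin{lemma}\label{Lem:class}
For general $x\in M$, the conjugacy class of $\Phi(x)$ has dimension $\dim M-2\kappa$, and no class meeting $\Phi(M)$ has larger dimension. If $\Phi$ is not constant, then $\Hc$ contains a non-constant function of $\Phi$.
\end{lemma}
\begin{proof}
We claim that the largest dimension of the class of $\Phi_s$ is $c_s=n_s(n_s-1)-e_s(e_s-1)$. The upper bound is clear if $e_s=0$. If $e_s>0$, then $\gamma_a\ne0$ for all $a$ with tail $s$, and $u_a$ differs from a scalar by a matrix of rank at most $n_{h(a)}$. So $\Phi_s$ has an eigenspace of dimension at least $e_s$, and its centralizer has dimension at least $n_s+e_s(e_s-1)$.

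Suppose that there is a loop $a$ at $s$. Take $\X_a$ to be a cyclic permutation matrix, $\gamma_a+\X_a\X_{a^*}=\operatorname{diag}(\delta_i)$ general, and the $u_b$ with $b\neq a,a^*$ scalar. The eigenvalues of $\Phi_s$ are proportional to the ratios of cyclically consecutive $\delta_i$, so they are distinct.

If there is no loop at $s$, take each $\X_a\X_{a^*}$ with $t(a)=s$ diagonal, with $\min(n_s,n_{h(a)})$ general nonzero entries. Place these entries so that they cover $n_s-e_s$ coordinates. Then $\Phi_s$ is diagonal, with $n_s-e_s$ simple eigenvalues and the others equal.

This proves the claim. By semicontinuity, all the $c_s$ are attained at a general point, and $\sum_sc_s=\dim M-2\kappa$.

If some arrow $a$ is not a loop, then $\det\Phi_{t(a)}$ is not constant. If there is a loop at $s$ and $n_s\geq2$, the matrices above show that $\tr\Phi_s$ is not constant. In all other cases $\Phi=1$.
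\end{proof}

For $x\in N$, where $N$ is $M$ or $Y$, put $K_x=\ker\dd\Phi_x$ and $E_x=\{v_F(x)\mid F\in\Hc\}$. On $Y$, this means $K_x=T_xY$.

\begin{proposition}\label{Pr:generic}
Let $(N,k)$ be $(M,\kappa)$ or $(Y,m)$. At a general point $x\in N$, the maximal isotropic subspaces of $K_x$ have dimension $k$, and $E_x=K_x\cap\ker\dd\mathbf h_x$ is one of them.
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{Pr:generic} and Theorem~\ref{Thm:2}]
Consider first $Y$. By Proposition~\ref{Pr:comm}, $\mathbf h(Y)$ has dimension at most $m$. So every component of every fibre has dimension at least $m$. Applying Proposition~\ref{Pr:iso} to its preimage in $\Phi^{-1}(\qfat)$, we see that such a component is isotropic. It is therefore Lagrangian, and $\dim\mathbf h(Y)=m$. At a general point, $E_x\subset\ker\dd\mathbf h_x$ are both of dimension $m$.

Now let $x\in M$ be general, and put $c=\dim M-2\kappa$. Let $W\subset K_x$ be isotropic. By \eqref{Eq:momO}, $W$ is orthogonal to $W+\g\cdot x$. The map $\dd\Phi_x$ kills $W$ and has rank $c$ on $\g\cdot x$, so $\dim(W+\g\cdot x)\geq\dim W+c$. As $\omega_x$ is non-degenerate, we get $2\dim W+c\leq\dim M$, that is, $\dim W\leq\kappa$.

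Take $W=K_x\cap\ker\dd\mathbf h_x$. By generic smoothness it is the tangent space to the fibre of $(\mathbf h,\Phi)$, so it is isotropic by Proposition~\ref{Pr:iso}. Put $r=\dim\mathbf h(M)$. By \eqref{Eq:vF} and Proposition~\ref{Pr:comm}, $E_x\subset W$ and $\dim E_x=r$. On each fibre of $\mathbf h$, the map $\Phi$ takes values in finitely many conjugacy classes. Hence the image of $(\mathbf h,\Phi)$ has dimension at most $r+c$, and
\[
r\leq\dim W\leq\kappa,\qquad \dim W\geq\dim M-r-c=2\kappa-r .
\]
This forces $r=\kappa$ and $E_x=W$.
\end{proof}

\section{The (quasi-)Poisson pencil and its additive variant}\label{S:Pencil}

\subsection{General framework}

\begin{definition}
A \emph{Hamiltonian pencil centered at $P$} is a vector space $\Vc$ of bivectors such that each $P+\psi$, $\psi\in\Vc$, is Hamiltonian quasi-Poisson with moment map $\Phi$. Its \emph{order} is the largest dimension of $\Vc_x=\{\psi_x\mid\psi\in\Vc\}$. It is \emph{linear} if each $P+\psi$ is non-degenerate, with $2$-form $\omega+\varpi(\psi)$ for a linear map $\varpi$.
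\end{definition}

The first two notions are those of \cite[Def.~3.1]{F}. By \cite[Lem.~3.2]{F}, $\Vc$ is a Hamiltonian pencil if and only if its elements are invariant and satisfy
\begin{equation}\label{Eq:pencil}
[P,\psi]=0,\qquad[\psi,\psi']=0,\qquad\psi_x\in{\textstyle\bigwedge^2}K_x .
\end{equation}
By semicontinuity, the order is attained at a general point.

\subsection{Construction}
Let $\Wc$ be the space of $2$-forms spanned over $\CC$ by the $\dd F\wedge\dd F'$, where $F$ and $F'$ belong to $\Hc\cup\{\log\det u_a\mid a\in\Qb\}$. These forms are regular. Define
\[
\psi_\varpi=({\textstyle\bigwedge^2}P^\sharp)(\varpi),\qquad \Vc=\{\psi_\varpi\mid\varpi\in\Wc\},
\]
so that $\dd F\wedge\dd F'$ is sent to $v_F\wedge v_{F'}$. The map $\varpi\mapsto\psi_\varpi$ is injective, because $P^\sharp$ is generically invertible.

\begin{proposition}\label{Pr:pencil}
On $N=M$ or $N=Y$, the space $\Vc$ is a linear Hamiltonian pencil, and the $2$-form corresponding to $P+\psi_\varpi$ is $\omega+\varpi$.
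\end{proposition}
\begin{proof}
By \eqref{Eq:vF}, the fields $v_F$ are invariant, tangent to $K$, and preserve $P$. Hence $[v_F,v_{F'}]=P^\sharp(\dd\{F,F'\})=0$, and \eqref{Eq:pencil} holds.

The form $\varpi$ is closed, invariant, and killed by contraction with any $\xi_N$. So $\omega+\varpi$ satisfies \eqref{Eq:momO}. Since the functions commute, $\psi_\varpi^\sharp\varpi^\flat=0$. For $\varpi=\dd F\wedge\dd F'$ and a tangent vector $v$, \eqref{Eq:vF} gives
\[
\psi_\varpi^\sharp\omega^\flat(v)=-\dd F(v)\,v_{F'}+\dd F'(v)\,v_F=-P^\sharp\varpi^\flat(v).
\]
By linearity, $(P+\psi_\varpi)^\sharp(\omega+\varpi)^\flat=P^\sharp\omega^\flat$ for all $\varpi\in\Wc$. This is \eqref{Eq:corr} for the new pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:1}(1)]
By Proposition~\ref{Pr:generic}, $\Vc_x=\bigwedge^2E_x$ has dimension $\binom k2$ at a general point. The fields $v_F$ on $M$ descend to the fields $v_F$ on $Y$, so the two pencils correspond under reduction. On $Y$ we have $P_x\notin\bigwedge^2E_x$, which gives the order $\binom m2+1$.

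The fusion terms annihilate $\dd\log\det u_a$. So by \eqref{Eq:momP}, $v_{\log\det u_a}$ generates the scalars in the $a$-th factor of $\widetilde G$. Fairon's pencil is spanned by the wedge products of these fields \cite[\S3.2]{F}, so it lies in $\Vc$.
\end{proof}

\begin{corollary}
If $\dim Y\geq4$, then $P$ lies in an infinite-dimensional affine space of pairwise compatible non-degenerate Poisson bivectors on $Y$. This holds in particular for star-shaped quivers.
\end{corollary}
\begin{proof}
If $F,F'\in\Hc$ are independent on $Y$, the forms $F^j\,\dd F\wedge\dd F'\in\Wc$, $j\geq0$, are linearly independent.
\end{proof}

As in \cite{F}, we distinguish bivectors as tensors, and not up to automorphisms of $Y$.

\subsection{Optimality}
For a bivector $\psi$, put $A_\psi=\psi^\sharp\omega^\flat$. Part (i) of the next lemma is a case of the structured Gerstenhaber theorem \cite{dSP}. Degenerating a space of nilpotent operators to a fixed point is the method of \cite{DKK}.

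\begin{lemma}\label{Lem:lin}
Let $U$ be a symplectic vector space of dimension $2k\geq2$, and let $V\subset\bigwedge^2U$ be a subspace.
\begin{enumerate}
\item[(i)] If $A_\psi$ is nilpotent for all $\psi\in V$, then $\dim V\leq k(k-1)$.
\item[(ii)] If $\operatorname{im}\psi^\sharp$ is isotropic for all $\psi\in V$, then $\dim V\leq\max\{\binom k2,2k-2\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The hypothesis of (ii) says that $A_\psi^2=0$. So each hypothesis defines a closed $\operatorname{Sp}(U)$-stable subset of a Grassmannian. By Borel's fixed point theorem, we may assume that $V$ is stable under the diagonal torus of a symplectic basis $f_{\pm1},\ldots,f_{\pm k}$.

An element of weight zero has $A_\psi$ diagonal, so $V$ contains no nonzero such element. The other weight spaces are the $2k(k-1)$ lines spanned by $f_i\wedge f_j$ with $j\neq\pm i$. Thus $V$ is described by a graph on $\{\pm1,\ldots,\pm k\}$ with $\dim V$ edges.

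In case (i), $\{i,j\}$ and $\{-i,-j\}$ cannot both be edges. Otherwise the sum of the two bivectors would give an operator that is invertible on a $4$-dimensional subspace. This proves (i).

In case (ii), suppose that $\{i,j\}$ and $\{-i,l\}$ are edges with $j\neq l$. The image of $f_i\wedge f_j+f_{-i}\wedge f_l$ then contains $f_i$ and $f_{-i}$, which is impossible. So if neither $i$ nor $-i$ is isolated, both have a single neighbour, and it is the same one. Let $p$ be the number of such pairs $\{i,-i\}$. Their neighbours have degree at least $2$, so they belong to no such pair, and $p\leq k-1$. At most $k-p$ other vertices are not isolated. Hence
\[
\dim V\leq2p+\binom{k-p}{2}.
\]
The right-hand side is convex in $p$, so it is largest at $p=0$ or $p=k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:1}(2) and (4)]
Let $x$ be general. By Proposition~\ref{Pr:generic}, $K_x$ embeds isometrically in a symplectic space $U$ of dimension $2k$: add a dual copy of its radical. By \eqref{Eq:pencil}, the values at $x$ of any Hamiltonian pencil lie in $\bigwedge^2K_x\subset\bigwedge^2U$.

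Suppose that the pencil is linear, and write $\varpi=\varpi(\psi)$. By \eqref{Eq:corr}, $(P+t\psi)^\sharp(\omega+t\varpi)^\flat$ is independent of $t$. Thus $\psi^\sharp\varpi^\flat=0$ and $\psi^\sharp\omega^\flat=-P^\sharp\varpi^\flat$. Transposing the second identity gives
\[
\psi^\sharp\omega^\flat\psi^\sharp=-\psi^\sharp\varpi^\flat P^\sharp=0 .
\]
So $\operatorname{im}\psi_x^\sharp$ is isotropic, and Lemma~\ref{Lem:lin}(ii) gives (2).

For (4), suppose that $A_\psi v=\lambda v$ with $0\neq v\in K_x$ and $\lambda\neq0$. The covector $\alpha=\omega^\flat(v)$ is nonzero, and it kills $\g\cdot x$ by \eqref{Eq:momO}. Moreover $P^\sharp\alpha=v$ by \eqref{Eq:corr}, so $(P-\lambda^{-1}\psi)^\sharp\alpha=0$. Thus $\alpha$ kills $\operatorname{im}(P-\lambda^{-1}\psi)^\sharp+\g\cdot x$, which contradicts non-degeneracy. Hence $A_\psi$ is nilpotent on $K_x$. It is then nilpotent on $U$, which it maps into $K_x$. Lemma~\ref{Lem:lin}(i) gives (4).
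\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:1}(3)]
Let $\psi\in\Vc'$ and $F,F'\in\Hc$. Both $R=v_F\wedge v_{F'}$ and $FR=\frac12v_{F^2}\wedge v_{F'}$ lie in $\Vc$, so
\[
0=[\psi,FR]-F[\psi,R]=\pm\,\psi^\sharp(\dd F)\wedge v_F\wedge v_{F'} .
\]
At a general point $x$, this says that $A_\psi v\wedge v\wedge v'=0$ for all $v,v'\in E_x$. As $\dim E_x\geq3$, every nonzero vector of $E_x$ is an eigenvector of $A_\psi$. So $A_\psi$ acts on $E_x$ by a scalar $\lambda$.

If $\Phi$ is constant, then $\psi_x-\lambda P_x$ kills all $\dd F$ with $F\in\Hc$. It therefore lies in $\bigwedge^2\ker\dd\mathbf h_x=\Vc_x$.

Otherwise, Lemma~\ref{Lem:class} gives a non-constant $F\in\Hc$ that is a function of $\Phi$. Then $\psi^\sharp(\dd F)=0$ by \eqref{Eq:pencil}, so $\lambda=0$. Hence $\psi_x\in\bigwedge^2(K_x\cap\ker\dd\mathbf h_x)=\Vc_x$.
\end{proof}

\begin{remark}\label{Rem:sharp}
Take $k$ loops at one vertex of dimension $1$, ordered so that each $a^*$ directly follows $a$. Then $M=Y$, $\kappa=m=k$, and $P=\sum_i(\gamma_i+x_iy_i)\,\partial_{x_i}\wedge\partial_{y_i}$.

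The forms $\dd(x_1y_1)\wedge\dd F$, where $F$ is any function of the other coordinates, give a linear pencil of order $2k-2$. So the bound in Theorem~\ref{Thm:1}(2) is attained for $k=2,3$ as well.

Now let all $\gamma_i=0$, and put $f_i=x_i\partial_{x_i}$ and $f_{-i}=y_i\partial_{y_i}$. These fields commute. The bivectors $f_i\wedge f_{\pm j}$ with $0<i<j$ span a pencil of order $k(k-1)$. All the operators $A_\psi$ are nilpotent, so all its members are non-degenerate. Thus the bound in (4) is attained, and (2) fails without linearity.
\end{remark}

\subsection{Quiver varieties}
Consider the space of all representations of $\Qb$, with its standard symplectic form. Put
\[
u_a=\epsilon(a)\X_a\X_{a^*},\qquad\Psi_a=\sum_{b<a,\ t(b)=t(a)}u_b,\qquad\mu_s=\sum_{t(b)=s}u_b .
\]
Then $(u_a)_a$ is a moment map for $\widetilde G$, and $\mu$ is a moment map for $G$. Let $\Hc$ be generated by the coefficients of the polynomials $\det(w-\Psi_a-zu_a)$, and define $\Vc$ as above, without the logarithms. Framed varieties are included by adding a vertex of dimension $1$.

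\begin{theorem}\label{Thm:add}
The statements about $Y$ in Theorems~\ref{Thm:1} and~\ref{Thm:2} hold for every connected component $Y$ of the stable locus of a Nakajima quiver variety, for any central value of $\mu$ and any stability parameter.
\end{theorem}
\begin{proof}
Functions attached to different arrows commute as in Proposition~\ref{Pr:comm}, now without fusion terms. For a single arrow, write $A=\Psi_a$, $B=u_a$, $L=A+zB$ and $L'=A+z'B$ with $z\neq z'$. The bracket of $\frac1i\tr L^i$ and $\frac1j\tr L'^j$ is $\tr((A+zz'B)[L^{i-1},L'^{j-1}])$. It vanishes because $A+zz'B$ is a linear combination of $L$ and $L'$.

For a matrix $L$ over $\KK$ with $\dd L=[\xi,L]$, put $\tau(L)=\frac12\langle\xi,[L,\xi]\rangle$. This is the coefficient of $\varepsilon$ in $\sigma(1+\varepsilon L)$, so \eqref{Eq:tri} gives
\[
2\tau(gTg^{-1})=\langle\beta,[T,\beta]-2\,\dd T\rangle .
\]
The proof of Lemma~\ref{Lem:spec} therefore applies to $\tau$, with no invertibility condition. If $\det(w-A-zB)\in\CC[z,w]$, then $\tau(A+zB)$ is a polynomial in $z$ with constant term $\tau(A)$. It equals $z\,\tau(B+z^{-1}A)$, so it is $\tau(A)+z\tau(B)$. In particular, $\tau(A+B)=\tau(A)+\tau(B)$.

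On a $\widetilde G$-orbit, the symplectic form is $\sum_a\tau(u_a)$. As in Proposition~\ref{Pr:iso}, it follows that the form equals $\sum_s\tau(\mu_s)=0$ on any subvariety where $\Hc$ and $\mu$ are constant. The remaining arguments about $Y$ use only commutativity and this isotropy.
\end{proof}

\section{Application to the toric pencil and the spin RS phase space}\label{S:RS}

Let $\Vc_0\subset\Vc$ be Fairon's pencil. It is spanned by wedge products of generators of the torus $T=(\CC^\times)^Q$, which acts by $(\X_a,\X_{a^*})\mapsto(\zeta_a\X_a,\zeta_a^{-1}\X_{a^*})$.

\begin{proposition}\label{Pr:toric}
Assume that $Q$ is connected and that $\nfat$ lies in the fundamental region, i.e.\ $2n_s\leq d_s$ for all $s$. Let $b=|Q|-|I|+1$. Then the general $T$-orbit in $Y$ has dimension $b$, and the Poisson pencil $\CC P+\Vc_0$ on $Y$ has order $\binom b2+1$.
\end{proposition}
\begin{proof}
The center of $G$ acts on $M$ through a subtorus $T_0\subset T$ of codimension $b$, which acts trivially on $Y$. The general stabilizer of a torus action on an irreducible variety is the kernel of the action. So it suffices to show that a cocharacter $\lambda\in\Z^Q$ acting trivially on $Y$ lies in $T_0$.

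Let $x\in M$ represent a point of $Y$. Its stabilizer in $G$ consists of the scalars. After replacing $\lambda$ by a multiple, there is therefore a cocharacter $\rho$ of $G$ with $\lambda(\zeta)\cdot x=\rho(\zeta)\cdot x$. Put $y_s(\zeta)=\tr\rho_s(\zeta)/n_s$.

The group $\{\lambda(\zeta)\rho(\zeta)^{-1}\}$ fixes $x$ and acts trivially on $T_{[x]}Y=\ker\dd\Phi_x/\g\cdot x$. As a virtual representation, this space is $T_xM-2(\g-\CC)$. Taking traces for $|\zeta|=1$, we obtain
\begin{align*}
2m&=2+2\sum_{a\in Q}n_{t(a)}n_{h(a)}\operatorname{Re}\big(\zeta^{\lambda_a}y_{h(a)}\overline{y_{t(a)}}\big)-2\sum_sn_s^2|y_s|^2\\
&=2-\sum_{a\in Q}n_{t(a)}n_{h(a)}\big|y_{t(a)}-\zeta^{\lambda_a}y_{h(a)}\big|^2+\sum_sn_s(d_s-2n_s)|y_s|^2 .
\end{align*}
On the other hand, $2m=2+\sum_sn_s(d_s-2n_s)$ and $|y_s|\leq1$. Hence $y_{t(a)}=\zeta^{\lambda_a}y_{h(a)}$ for all $a$. Differentiating at $\zeta=1$ gives $\lambda_a=y_{t(a)}'(1)-y_{h(a)}'(1)$, so $\lambda$ lies in $T_0$.

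At a general point, $\Vc_0$ thus spans the exterior square of a $b$-dimensional isotropic subspace. This exterior square does not contain $P$.
\end{proof}

The spin RS phase space \cite{CF2}, \cite[\S5.1]{F} comes from the quiver with a loop at a vertex $0$, for which $\gamma=0$, and $d\geq2$ arrows $\infty\to0$. The dimension vector is $(n_0,n_\infty)=(n,1)$. It lies in the fundamental region, and $b=d$, $m=nd$. The pencil of \cite[Thm.~2]{F} uses only the $d$ arrows $\infty\to0$. The sum of the corresponding generators spans the Lie algebra of $T_0$. By Proposition~\ref{Pr:toric}, these generators therefore span a space of dimension $d-1$ at a general point of each component. This gives the value expected in \cite[\S5.2.1]{F}, and Theorem~\ref{Thm:1} gives the enlargement.

\begin{corollary}
On each component of the spin RS phase space, the Poisson pencil of \cite[Thm.~2]{F} has order exactly $\binom{d-1}{2}+1$. It is contained in a Poisson pencil of order $\binom{nd}{2}+1$.
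\end{corollary}

\end{document}
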